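\documentclass[12pt]{amsart}
\usepackage{amssymb}

\renewcommand\a{\alpha}
\renewcommand\b{\beta}
\newcommand\g{\gamma}
\renewcommand\d{\delta}
\newcommand\la{\lambda}
\renewcommand\th{\theta}
\newcommand\s{\sigma}
\newcommand\vs{\varsigma}
\newcommand\ka{\kappa}
\newcommand\z{\zeta}
\newcommand\BA{\mathbf A}
\newcommand\BF{\mathbf F}
\newcommand\BZ{\mathbf Z}
\newcommand\BQ{\mathbf Q}
\newcommand\BU{\mathbf U}
\newcommand\BV{\mathbf V}
\newcommand\bB{\mathbf B}
\newcommand\CC{\mathcal C}
\newcommand\CL{\mathcal L}
\newcommand\CP{\mathcal P}
\newcommand\CU{\mathcal U}
\newcommand\CW{\mathcal W}
\newcommand\iv{^{-1}}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\ol{\overline}
\newcommand\ul{\underline}
\newcommand\bu{\bullet}
\newcommand\dia{\diamondsuit}
\newcommand\nat{^{\natural}}
\newcommand\io{^{\imath}}
\newcommand\isom{\xrightarrow{\sim}}
\newcommand\Br{\operatorname{Br}}
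\newcommand\Ht{\operatorname{ht}}
\newcommand\weit{\operatorname{wt}}
\newcommand\para[1]{\par\medskip\textbf{#1}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Diagram automorphisms and quantum symmetric pairs]
{Diagram automorphisms and canonical bases for quantum symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite $p$-group of diagram automorphisms, admissible or not, of a
symmetrizable Cartan datum. For cyclic $G$ in simply-laced finite type and most
affine types, Ma, Shoji and Zhou identified a quotient of the fixed point
subalgebra of $\BU^-$ modulo $p$ with the negative half of the folded quantum
group. We extend this isomorphism to $G$-stable quantum symmetric pairs of
arbitrary Kac-Moody type, and show that it respects quasi $K$-matrices and
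$\imath$canonical bases. For odd $p$, the quotient of the modified
$\imath$quantum group is the reduction of the modified $\imath$quantum group of
the folded Satake diagram. For $p=2$ this is false in general, and we determine
the coideal subalgebra which occurs instead.
\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}
\medskip

Let $\BU$ be the quantized enveloping algebra of a Cartan datum $X$, and $\bB$ the
canonical basis of its negative half $\BU^-$. A diagram automorphism $\s$
permutes $\bB$. It is called admissible if no two vertices of one orbit are
joined. For $X$ symmetric and $\s$ admissible, Lusztig [L] matched the fixed
elements of $\bB$ with the canonical basis of the algebra $\ul\BU^-$ of the folded
datum $\ul X$. Shoji and Zhou [SZ1, 2] found an isomorphism of algebras behind
this bijection. If $\s$ has prime order $p$, they form a quotient $\BV_q$ of the
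fixed point subalgebra modulo $p$, and construct an isomorphism $\Phi$ from the
reduction of $\ul\BU^-$ onto $\BV_q$. Ma, Shoji and Zhou obtained $\Phi$ for
admissible $\s$ of prime power order in Kac-Moody type [MSZ1]. In
[MSZ2, Theorem 2.6] they obtained it for non-admissible $\s$, when $X$ is
simply-laced of finite or affine type, apart from three small affine cases and the
rotation of a cycle. Categorical versions for admissible $\s$ are in [Mc], [MSZ3].

These theorems concern $\BU^-$. The subject of this paper is the coideal
subalgebra $\BU\io\subset\BU$ of a quantum symmetric pair [Le], [Ko1], with the
$\imath$canonical bases of Bao and Wang [BW2, 3]. It is a filtered deformation of
a parabolic subalgebra containing $\BU^-$, and $\BU$ itself is the case of diagonal
type. We allow any symmetrizable $X$, any Satake diagram on it, and any $p$-group
$G$ of automorphisms preserving the diagram and the parameters. The construction
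of $\BV_q$ can be applied to $\BU\io$. Our main result, Theorem 2.3, identifies
the outcome with a coideal subalgebra of the folded quantum group, whose
parameters are given by closed formulas. Theorem 2.5 shows that the quasi
$K$-matrix and the fixed $\imath$canonical basis elements become those of the
folded pair. The isomorphism of [MSZ2] is recovered on the associated graded
algebras. As a first step we prove, in Theorem 1.5, that $\Phi$ exists with no
exceptional cases and extends to the modified quantum group with its canonical
basis.

One would like to say that the quotient of a modified $\imath$quantum group is
the reduction of another one, with the bases preserved. We prove this for all odd
$p$ (Theorem 2.6). For $p=2$, the only prime for which an orbit of finite type can
contain an edge, it is false. The folded diagram need not be a Satake diagram, and
the folded generators can acquire terms with coefficients such as
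$(q+q\iv)^{-3}$. In these cases we work with the folded pair in characteristic
$2$, and we do not lift it to characteristic $0$. One further limitation for $p=2$
is stated in Remarks 2.7.

The quotient in question is the Brauer quotient of modular representation theory
[Br]. The folded datum is that of the orbit Lie algebra of [FSS], [FRS]. In
Section 3 we use the bilinear form as in [MSZ1], fixed Lakshmibai-Seshadri paths
as in Naito and Sagaki [NS], and a variant of the modified PBW-bases of [MSZ2].
No Serre relation has to be checked. Section 4 treats $\BU$. In Section 5 the
coideal property forces the shape of the folded generators, in the spirit of
Letzter's work [Le], and five short computations give the parameters. Section 6
treats the $\imath$canonical bases.

\section{Diagram automorphisms}

\para{1.1.}
Let $X=(I,(\ ,\ ))$ be any Cartan datum, with simple roots $\a_i$ and root lattice
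$Q\supset Q_+$. Put $d_i=(\a_i,\a_i)/2$ and $q_i=q^{d_i}$. Fix a root datum, that
is, dual lattices $P,Y$ with $\a_i\in P$, $h_i\in Y$ and
$\langle h_i,\a_j\rangle=(\a_i,\a_j)/d_i$. We assume that the $\a_i$, and also the
$h_i$, are linearly independent. The algebra $\BU=\BU^-\BU^0\BU^+$ is generated by
$F_i,q^h,E_i$ $(i\in I,\ h\in Y)$. We use the conventions of [L] with $v=q$, so
our $q$ is the inverse of that in [MSZ2]. For $\nu=\sum\nu_i\a_i$ put
$K_\nu=q^{\sum\nu_id_ih_i}$, and $K_i=K_{\a_i}$. Then
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i\iv+1\otimes F_i.
\]
Let $\omega$ be the involution $E_i\leftrightarrow F_i$, $q^h\mapsto q^{-h}$, and
write $x^+=\omega(x)$ for $x\in\BU^-$. We identify $\BU^-$ with Lusztig's algebra
$\mathbf f$, with its twisted coproduct $r$, its derivations $r_i,{}_ir$ and its
bilinear form, where $(F_i,F_i)=(1-q_i^{-2})\iv$. The modified algebra is
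$\dot\BU$.

Fix a prime $p$. Put $\BA=\BZ[q,q\iv]$ and $\BA'=\BF_p[q,q\iv]$. Let $R$ be the
localization of $\BA$ at the prime ideal $p\BA$, and $k=R/pR=\BF_p(q)$. A left
subscript $\BA$ denotes Lusztig's integral form, and other left subscripts denote
extension of scalars. All nonzero quantum integers, and all $q_i-q_i\iv$, are
units in $R$. So the $R$-algebra ${}_R\BU$ generated by $E_i,F_i,q^h$ has the basis
$bq^hb'^+$ $(b,b'\in\bB,\ h\in Y)$.

\para{1.2.}
We use the following properties of canonical bases.

\smallskip\noindent
(1.2.1) $\bB$ is a bar-invariant basis of ${}_\BA\BU^-$, and
$(b,b')\in\d_{bb'}+q\iv\BZ[[q\iv]]$ [L, 14.2, 14.4]. The denominators of these
values are products of factors $q^{2m}-1$. Hence the Gram matrix of a finite
subset of $\bB$ is invertible over $\BZ[[q\iv]]$ and over $R$.

\smallskip\noindent
(1.2.2) The spaces $F_i^n\BU^-$ and $\BU^-F_i^n$ are spanned by subsets of $\bB$.
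The basis $\bB$ is the global basis of the crystal $B(\infty)$, and
$b\in F_i\BU^-$ if and only if $\wt e_ib\ne0$ [L, 14.3], [K1], [GL].

\smallskip\noindent
(1.2.3) For $\la$ dominant, the simple module $L(\la)=\BU^-v_\la$ is
$\BU^-/\sum_i\BU^-F_i^{\langle h_i,\la\rangle+1}$. The nonzero $bv_\la$ form its
canonical basis, which is almost orthonormal, as in (1.2.1), for the contravariant
form [L, 14.4.11, 19.3.3]. It contains the extremal vectors $v_{w\la}$ [K2, 3.2].

\smallskip\noindent
(1.2.4) Let $M$ be $L(\la_1)\otimes\dots\otimes L(\la_l)$ or
${}^\omega L(\la)\otimes L(\mu)$. It has an antilinear involution $\psi$, defined
inductively as $\Theta\circ(\psi\otimes\psi)$, where
\[
\Theta=\sum_{\nu\in Q_+}(-1)^{\Ht\nu}\prod_iq_i^{\nu_i}
\sum_{b\in\bB\cap\BU^-_{-\nu}}b\otimes(b^*)^+
\]
and $\{b^*\}$ is the dual basis. Let $\CL(M)$ be the $\BZ[q\iv]$-span of the pure
tensors of canonical basis elements. Each of them is congruent modulo
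$q\iv\CL(M)$ to a unique $\psi$-fixed element. These elements form the canonical
basis of $M$, which is a basis of $\CL(M)$ [L, 4.1.2, 24.3], [BW1].

\smallskip\noindent
(1.2.5) The canonical basis of $\dot\BU$ consists of elements $b\dia_\z b'$
$(b,b'\in\bB,\ \z\in P)$. They are characterized as follows: if $\mu-\la=\z$, then
$b\dia_\z b'\in\dot\BU1_\z$ sends
$v_{-\la}\otimes v_\mu\in{}^\omega L(\la)\otimes L(\mu)$ to the canonical basis
element attached to $b^+v_{-\la}\otimes b'v_\mu$, or to $0$ if this tensor is $0$
[L, 25.2.1].

\para{1.3.}
Let $G$ be a finite $p$-group of automorphisms of the root datum, preserving
$(\ ,\ )$. It acts on $\BU$ and $\dot\BU$ and permutes their canonical bases. Let
$\ul I$ be the set of those $G$-orbits in $I$ which are of finite type. Since $G$
is transitive on $\eta\in\ul I$, the components of $\eta$ are all of type $A_1$ or
all of type $A_2$. Put $\d_\eta=1$ or $2$ accordingly; in the second case $p=2$.
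Set
\[
n_\eta=\d_\eta|\eta|,\qquad \a_\eta=\d_\eta\sum_{i\in\eta}\a_i,\qquad
h_\eta=h_i|_{P^G}\quad(i\in\eta).
\]
Note that $n_\eta$ is a power of $p$ and $(\a_\eta,\a_\eta)=2n_\eta d_i$. So
$q_\eta=q_i^{n_\eta}$. The $\a_\eta$, with the restriction of $(\ ,\ )$, form a
Cartan datum $\ul X$, and $P^G$ with the $h_\eta$ is a root datum for it. The
reflection $s_\eta$ is the restriction to $P^G$ of the longest element $w_\eta$ of
the Weyl group of $\eta$.

Objects attached to $\ul X$ are underlined. As the torus of $\ul\BU$ we take the
$q^h$ with $h\in Y^G$, which include $K_\eta=K_{\a_\eta}$. This choice does not
affect $\ul\BU^\pm$, the modules or the modified algebra. As in [MSZ2], put
\[
\wt F_\eta^{(a)}=\prod_{i\in\eta}F_i^{(a)}\quad(\d_\eta=1),\qquad
\wt F_\eta^{(a)}=\prod_{\{i,j\}}F_i^{(a)}F_j^{(2a)}F_i^{(a)}\quad(\d_\eta=2),
\]
where $\{i,j\}$ runs over the components of $\eta$. These elements are $G$-fixed.
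Put $\wt F_\eta=\wt F_\eta^{(1)}$ and $\wt E_\eta=\wt F_\eta^+$.

\para{1.4.}
Let $M$ be a module over $\BA$, $R$ or $\BZ((q\iv))$, with an action of $G$. Its
Brauer quotient is
\[
\Br(M)=M^G\Big/\Big(pM^G+\sum_{H\subsetneq G}\operatorname{Tr}_H^GM^H\Big),
\]
and $\pi:M^G\to\Br(M)$ is the projection. Suppose that $G$ permutes a basis of
$M$. Then the fixed basis elements give a basis of $\Br(M)$, and $\pi$ retains
their coefficients modulo $p$. For such modules
$\Br(M\otimes N)=\Br(M)\otimes\Br(N)$. Therefore equivariant products, coproducts,
pairings and bar involutions descend to the Brauer quotients, together with all
identities among them.

Put $\BV_q=\Br({}_\BA\BU^-)$ and $g_\eta^{(a)}=\pi(\wt F_\eta^{(a)})$. For cyclic
$G$ this is the algebra $\BV_q$ of [MSZ2, 1.2].

\begin{stmt}{Theorem 1.5}
\begin{enumerate}
\item There is an isomorphism $\Phi:{}_{\BA'}\ul\BU^-\isom\BV_q$ with
$\Phi(F_\eta^{(a)})=g_\eta^{(a)}$, and a bijection $\bB^G\to\ul\bB$,
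$b\mapsto\ul b$, with $\Phi(\ul b)=\pi(b)$.
\item $\Phi$ extends to an isomorphism of Hopf algebras
${}_k\ul\BU\isom\Br({}_R\BU)$. It induces an isomorphism
${}_{\BA'}\dot{\ul\BU}\isom\Br({}_\BA\dot\BU)$ which sends $\ul b\dia_\z\ul b'$ to
$\pi(b\dia_\z b')$ for $b,b'\in\bB^G$, $\z\in P^G$.
\item Let $M$ be as in \textup{(1.2.4)}, with $G$-fixed highest weights, and let
$\ul M$ be the $\ul\BU$-module given by the same weights. Then
${}_{\BA'}\ul M\simeq\Br({}_\BA M)$, compatibly with $\psi$. This induces a
bijection $c\mapsto\ul c$ from the fixed canonical basis elements of $M$ onto the
canonical basis of $\ul M$.
\end{enumerate}
\end{stmt}

\noindent\textbf{Remark 1.6.}
Part (i) contains [MSZ2, Theorem 2.6] and the cases $(A_n2')$, $(A_n3')$,
$(A_n4')$ left open there. For the rotation $(A_n5)$ the set $\ul I$ is empty, and
$\BV_q$ is concentrated in weight $0$; compare [MSZ2, Remark 1.9]. The theorem is
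proved in Sections 3 and 4.

\section{Quantum symmetric pairs}

\para{2.1.}
Let $I_\bu\subset I$ be of finite type, and $I_\circ=I-I_\bu$. The vertices in
$I_\bu$ are called black, the others white. Let $w_\bu$ be the longest element for
$I_\bu$, and $\rho_\bu,\rho_\bu^\vee$ the half sums of its positive roots and
coroots. Let $\tau$ be an automorphism of the root datum with $\tau^2=1$,
preserving $(\ ,\ )$. We assume that $(I_\bu,\tau)$ is a Satake diagram:
$\tau\a_j=-w_\bu\a_j$ for $j\in I_\bu$, and
$\langle\rho_\bu^\vee,\a_i\rangle\in\BZ$ whenever $\tau i=i\in I_\circ$. Put
$\th=-w_\bu\tau$. For $i\in I_\circ$ put $\b_i=-\th\a_i$ and
$Z_i=T_{w_\bu}(E_{\tau i})\in\BU^+_{\b_i}$, where $T_w$ is the automorphism
$T''_{w,1}$ of [L]. The algebra $\BU\io$ is generated by $E_j$, $B_j=F_j$
$(j\in I_\bu)$, by $q^h$ $(h\in Y^\th)$, and by
\[
B_i=F_i+\vs_iZ_iK_i\iv+\ka_iK_i\iv\qquad(i\in I_\circ).
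\]
The parameters $\vs_i\in\BA-\{0\}$ and $\ka_i\in\BA$ satisfy the usual conditions:

\smallskip\noindent
(2.1.1) $\vs_i=\vs_{\tau i}$ if $(\a_i,\b_i)=0$. If $\ka_i\ne0$, then $\b_i=\a_i$,
and $\langle h_j,\a_i\rangle$ is even for all white $j$ with $\b_j=\a_j$.

\smallskip
For a sequence $J$ in $I$, let $F_J$ and $B_J$ be the corresponding monomials, and
$\weit J\in Q_+$ the sum of its simple roots. We need two facts from
[Ko1, Prop.~5.2, Prop.~6.2].

\smallskip\noindent
(2.1.2) $\Delta(\BU\io)\subset\BU\io\otimes\BU$. If some monomials $F_J$ form a
basis of $\BU^-$, the corresponding $B_J$ form a basis of $\BU\io$ as a right
module over the algebra generated by $E_j$ $(j\in I_\bu)$ and $q^h$
$(h\in Y^\th)$.

\smallskip\noindent
In [Ko1] the diagram is connected. Up to the torus, a general pair is a product of
connected pairs and pairs of diagonal type. For the latter, (2.1.2) is the
triangular decomposition.

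\para{2.2.}
From now on $G$ commutes with $\tau$ and preserves $I_\bu$, and the parameters are
constant on orbits. Then $G$ acts on $\BU\io$. We have
$\ul I=\ul I_\bu\sqcup\ul I_\circ$, and $\tau$ acts on $\ul I$. The vector
$\rho_\bu$ is $G$-fixed and takes the value $1$ on each black $h_\eta$, so
$\ul\rho_\bu=\rho_\bu$. The longest element for $\ul I_\bu$ is a product of black
$w_\eta$ which sends $\rho_\bu$ to $-\rho_\bu$. It is therefore the restriction of
$w_\bu$.

Let $\eta\in\ul I_\circ$, $i\in\eta$ and $n=n_\eta$. Put $\b_\eta=-\th\a_\eta$,
$c_i=\vs_iq^{(\a_i,\b_i)/2}$ and $\g_i=q_i-q_i\iv$. Define elements of $k$ by
\begin{equation*}
\tag{2.2.1}
\vs_\eta=c_i^{\,n}q^{-(\a_\eta,\b_\eta)/2},\qquad
\ka_\eta=\begin{cases}
0&\text{if }\b_\eta\ne\a_\eta,\\
\ka_i^{\,n}&\text{if }\b_\eta=\a_\eta,\ \tau i=i,\ \d_\eta=1,\\
c_i^{\,n/2}\g_i^{-3n/4}&\text{if }\b_\eta=\a_\eta,\ \tau i=i,\ \d_\eta=2,\\
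c_i^{\,n/2}\g_i^{-n/2}&\text{if }\b_\eta=\a_\eta,\ \tau i\ne i.
\end{cases}
\end{equation*}
Only integral powers of $q$ occur, as 5.4 and 5.5 will show. In the last two cases
$|\eta|$ is even, so $p=2$. Let ${}_k\ul\BU\io$ be the subalgebra of ${}_k\ul\BU$
generated by $E_\eta$, $\ul B_\eta=F_\eta$ $(\eta\in\ul I_\bu)$, by $q^h$
$(h\in Y^\th\cap Y^G)$, and by
\[
\ul B_\eta=F_\eta+\vs_\eta\,\ul T_{w_\bu}(E_{\tau\eta})K_\eta\iv+\ka_\eta K_\eta\iv
\qquad(\eta\in\ul I_\circ).
\]
Put ${}_R\BU\io=\BU\io\cap{}_R\BU$. Our main result is the following.

\begin{stmt}{Theorem 2.3}
The map $\Br({}_R\BU\io)\to\Br({}_R\BU)$ is injective, and $\Phi$ restricts to an
isomorphism of right coideal subalgebras
\[
\Phi:{}_k\ul\BU\io\isom\Br({}_R\BU\io).
\]
\end{stmt}

\para{2.4.}
For canonical bases one assumes in addition that
\begin{equation*}
\tag{2.4.1}
\ol\ka_i=\ka_i,\qquad
c_{\tau i}=(-1)^{\langle2\rho_\bu^\vee,\a_i\rangle}q^{-(\a_i,2\rho_\bu)}\,\ol c_i .
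\end{equation*}
We recall the results of [BK], [BW2] and [BW3, \S\S3, 6, 7]. In [BW3] a bound on
the Cartan integers is imposed in order to have a bar involution. This involution
exists in general by [AV], [Ko2].

\smallskip\noindent
(2.4.2) $\BU\io$ has an antilinear algebra involution $\psi_\imath$ fixing all
$B_i$ and all black $E_j$, and inverting the $q^h$. There is a unique series
$\Upsilon=\sum_{\nu\in Q_+}\Upsilon_\nu$, the quasi $K$-matrix, with
$\Upsilon_\nu\in\BU^+_\nu$, $\Upsilon_0=1$ and
$\psi_\imath(u)\Upsilon=\Upsilon\ol u$ for $u\in\BU\io$.

\smallskip\noindent
(2.4.3) Let $M=L(\la_1)\otimes\dots\otimes L(\la_l)$. For each canonical basis
element $c$ of $M$ there is a unique $c\io\in c+q\iv\CL(M)$ fixed by
$\Upsilon\psi$. These elements form the $\imath$canonical basis of ${}_\BA M$.

\smallskip
Suppose that all $\ka_i=0$. Then $\BU\io$ is graded by $P_\imath=P/(1-\th)P$. Its
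modified form is $\dot\BU\io=\bigoplus_{\z\in P_\imath}\BU\io1_\z$, where
$\BU\io1_\z=\BU\io/\sum_{h\in Y^\th}\BU\io(q^h-q^{\langle h,\z\rangle})$. The
integral form ${}_\BA\dot\BU\io$ consists of the elements whose left action on
$\dot\BU$ preserves ${}_\BA\dot\BU$. Let $\bB_\bu\subset\bB$ be the canonical basis
for $I_\bu$.

\smallskip\noindent
(2.4.4) Let $b\in\bB_\bu$, $b'\in\bB$ and $\z\in P_\imath$. For $\la,\mu\gg0$ with
$w_\bu\la+\mu\in\z$, the vector
$c=(b\dia_{w_\bu\la+\mu}b')(v_{w_\bu\la}\otimes v_\mu)$ is a canonical basis
element of $L(\la)\otimes L(\mu)$, and distinct pairs $(b,b')$ give distinct
vectors. There is a unique $b\dia\io_\z b'\in\BU\io1_\z$ such that
\[
(b\dia\io_\z b')(v_{w_\bu\la}\otimes v_\mu)=c\io
\]
for all such $\la,\mu$. These elements form a basis of ${}_\BA\dot\BU\io$.

\smallskip
By uniqueness, $G$ fixes $\Upsilon$ and permutes these bases. In the next theorem
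we identify by means of Theorem 1.5.

\begin{stmt}{Theorem 2.5}
Assume \textup{(2.4.1)}.
\begin{enumerate}
\item Each $\Upsilon_\nu$ lies in ${}_R\BU^+$. The series
$\ul\Upsilon=\pi(\Upsilon)$ is the quasi $K$-matrix of ${}_k\ul\BU\io$: it is the
unique series in ${}_k\ul\BU^+$ with constant term $1$ such that
$\ul B_\eta\ul\Upsilon=\ul\Upsilon\,\ol{\ul B_\eta}$ for all $\eta\in\ul I$.
\item Let $M$ and $c$ be as in \textup{(2.4.3)}, with the $\la_a$ and $c$ fixed by
$G$. Then $\pi(c\io)$ is the unique element $\ul c\io\in{}_{\BA'}\ul M$ which is
fixed by $\ul\Upsilon\psi$ and lies in $\ul c+q\iv\BF_p\otimes\CL(\ul M)$.
\item Let all $\ka_i=0$. Then $\Br({}_\BA\dot\BU\io)$ is an $\BA'$-form of the
modified algebra $\bigoplus_{\z\in P_\imath^G}{}_k\ul\BU\io1_\z$, with basis
$\pi(b\dia\io_\z b')$ for $G$-fixed $b,b',\z$. If the class $\z$ meets $P^G$, then
$\pi(b\dia\io_\z b')$ is the unique element of ${}_k\ul\BU\io1_\z$ which satisfies
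the equation in \textup{(2.4.4)} for $\ul b,\ul b'$ and all $G$-fixed
$\la,\mu\gg0$ with $w_\bu\la+\mu\in\z$.
\end{enumerate}
\end{stmt}

\begin{stmt}{Theorem 2.6}
Assume \textup{(2.4.1)}, and let $p$ be odd. Then $(\ul I_\bu,\tau)$ is a Satake
diagram, and the parameters \textup{(2.2.1)}, read in $\BA$, satisfy
\textup{(2.1.1)} and \textup{(2.4.1)}. Let $\ul\BU\io$ be the resulting algebra
over $\BQ(q)$. The $\pi(c\io)$ are the reductions of the $\imath$canonical basis
elements of $\ul M$. If all $\ka_i=0$, then $\Phi$ induces an isomorphism of
$\BA'$-algebras
\[
{}_{\BA'}\dot{\ul\BU}\io\isom\Br({}_\BA\dot\BU\io),\qquad
\ul b\dia\io_\z\ul b'\longmapsto\pi(b\dia\io_\z b').
\]
\end{stmt}

\noindent\textbf{Remarks 2.7.}
(i) Theorem 2.6 fails for $p=2$. Take $X=A_2$, $I_\bu=\emptyset$, $\tau=1$,
$\vs_i=q\iv$, and let $G$ be generated by the flip. Then $q_\eta=q^4$ and
\[
\ul B_\eta=F_\eta+q_\eta\iv E_\eta K_\eta\iv+(q+q\iv)^{-3}K_\eta\iv .
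\]
By (5.2.2) below, the subalgebra determines the last coefficient, which is not in
$\BA'$. So it is not the reduction of a pair with parameters in $\BA$. For
$X=A_4$, $I_\bu=\{2,3\}$ and $G=\langle\tau\rangle$, one finds
$\langle\ul\rho_\bu^\vee,\a_\eta\rangle=-1/2$ for the white orbit $\eta$. The
folded diagram is then only a generalized Satake diagram in the sense of [RV].

(ii) Take two copies of $X$ exchanged by $\tau$, with $\vs_i=1$ and
$G=\langle\tau\rangle$. The map $(\omega\otimes1)\Delta$ identifies $\BU$ with
$\BU\io$, and $\omega$ with $\tau$. By Theorem 2.3, the Brauer quotient of
${}_R\BU$ under the Chevalley involution is the split coideal subalgebra for $X$,
with $q$ replaced by $q^2$ and with $\ka_\eta=(q_i+q_i\iv)\iv$. A relation between
a Chevalley-type involution and $\imath$quantum groups was found earlier by
Bodish, Elias and Rose [BER], for the categorification of $\mathfrak{gl}_m$.

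(iii) For $p=2$ a fixed class $\z$ need not meet $P^G$. For such $\z$ we obtain
the algebra and a basis, but no characterization of that basis in terms of the
folded pair.

\section{The algebra $\BV_q$}

\para{3.1.}
In this section we prove Theorem 1.5 (i). Put $\BV=k\otimes\BV_q$. By 1.4 it
inherits $r$, the bar involution and the form, and the form is nondegenerate by
(1.2.1). In type $A_2$, the canonical basis elements fixed by the flip are the
$F_i^{(a)}F_j^{(2a)}F_i^{(a)}$ [MSZ2, (2.1.5)]. For $\eta\in\ul I$, the canonical
basis for $\eta$ is the product of those for its components. Hence

\smallskip\noindent
(3.1.1) the part of $\BV$ with weights supported on $\eta$ has the basis
$g_\eta^{(a)}$ $(a\ge0)$.

\smallskip\noindent
In particular $g_\eta=g_\eta^{(1)}$ satisfies
$r(g_\eta)=g_\eta\otimes1+1\otimes g_\eta$. The element $F_iF_j^{(2)}F_i$ has norm
$(1-q_i^{-2})^{-4}$ [MSZ2, proof of Prop.~2.10]. Since $n_\eta$ is a power of $p$,
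\[
(g_\eta,g_\eta)=(1-q_i^{-2})^{-n_\eta}=(1-q_\eta^{-2})\iv\quad\text{in }k.
\]
Let ${}'\mathbf f$ be the free $k$-algebra on $F_\eta$ $(\eta\in\ul I)$, with the
coproduct and form of [L, 1.2]. The homomorphism $\varphi:{}'\mathbf f\to\BV$,
$F_\eta\mapsto g_\eta$, commutes with $r$. It preserves the forms, since these are
determined by $r$ and the norms of the generators. As $F_\eta^a$ has nonzero norm,
$g_\eta^a$ is a nonzero multiple of $g_\eta^{(a)}$.

For $S\subset I$ put $N_S=\sum_{i\in S}F_i\BU^-$. It is spanned by a subset of
$\bB$.

\begin{stmt}{Lemma 3.2}
If $b\in\bB^G$ and $b\ne1$, then $b\in N_\eta$ for some $\eta\in\ul I$.
\end{stmt}

\begin{proof}
Choose a $G$-fixed regular dominant $\la$ with $bv_\la\ne0$. The crystal of
$L(\la)$ is isomorphic to the crystal of Lakshmibai-Seshadri paths of shape $\la$
[Li], [K3]. The isomorphism is $G$-equivariant, because the crystal is generated
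by its highest element. So the path of $b$ is $G$-fixed. Its initial direction is
$w\la$ for a unique $w$, which is therefore $G$-fixed. Moreover $w\ne1$, since the
only path with initial direction $\la$ is the straight one.

The set $\{i\mid s_iw<w\}$ is nonempty and $G$-stable. Like every descent set, it
is of finite type, so it contains some $\eta\in\ul I$. For $i\in\eta$ we have
$\langle h_i,w\la\rangle<0$. The minimum of $h_i$ along the path is thus negative,
and it is an integer. Hence $\wt e_i$ does not kill the path. Then
$\wt e_ib\ne0$ by [K1, Theorem 5], and $b\in F_i\BU^-$.
\end{proof}

\para{3.3.}
We extend scalars to $\BZ((q\iv))$. Let $\wh\CL$ be the $\BZ[[q\iv]]$-span of
$\bB$. Fix $S\subset I$, and let $\bB_S$ be the canonical basis of the subalgebra
$\BU_S^-$ generated by $F_i$ $(i\in S)$. For $b\in\bB-N_S$, let $b\nat$ be the
projection of $b$ to $N_S^\perp$ along $N_S$. By (1.2.1) it is defined, and
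$b\nat\equiv b\bmod q\iv\wh\CL$.

\begin{stmt}{Lemma 3.4}
There is a bijection $\bB_S\times(\bB-N_S)\to\bB$, $(b_1,b_2)\mapsto b$, such that
$b_1b_2\nat\equiv\pm b\bmod q\iv\wh\CL$. In particular the $b_1b_2\nat$ form a basis
of $\wh\CL$. If no two vertices of $S$ are joined, all signs are $+$.
\end{stmt}

\begin{proof}
Let $x,x'\in\BU_S^-$ and $y,y'\in N_S^\perp$. Expand
$(xy,x'y')=(r(x)r(y),x'\otimes y')$. Since $y'\perp N_S$, only the term
$x\otimes1$ of $r(x)$ contributes. Since $y\perp N_S$, only the term $1\otimes y$
of $r(y)$ contributes. Thus $(xy,x'y')=(x,x')(y,y')$, and the $b_1b_2\nat$ are
almost orthonormal.

An element of norm in $1+q\iv\BZ[[q\iv]]$ is congruent to $\pm b$ for a unique
$b\in\bB$, as one sees from the sum of the squares of its leading coefficients.
This defines an injective map $(b_1,b_2)\mapsto b$. It is surjective, because
$\BU^-=N_S^\perp+N_S$ gives $\BU^-=\BU_S^-N_S^\perp$ by induction on the weight.

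Suppose that no two vertices of $S$ are joined, so that
$b_1=\prod F_i^{(a_i)}$. Now $N_S^\perp=\bigcap_{i\in S}\operatorname{Ker}{}_ir$,
and ${}_ir$ commutes with left multiplication by $F_j$ for $j\ne i$ in $S$. So
$b_1b_2\nat$ is obtained from $b_2\nat$ by the Kashiwara operators
$\prod\wt f_i^{a_i}$. These preserve $\wh\CL$, and preserve $\bB$ modulo
$q\iv\wh\CL$.
\end{proof}

\para{3.5.}
Take $S=\eta\in\ul I$. The basis $\{b_1b_2\nat\}$ is permuted by $G$, and its
members with $b_1\ne1$ form a basis of $N_\eta$. Its fixed members are the
$\wt F_\eta^{(a)}b_2\nat$ with $b_2$ fixed. Since $g_\eta^{(a)}$ is a multiple of
$g_\eta^a$, passing to Brauer quotients gives

\smallskip\noindent
(3.5.1) $g_\eta\BV$ is spanned by the $\pi(b)$ with $b\in\bB^G\cap N_\eta$. For
$b\in\bB^G-N_\eta$, the projection of $\pi(b)$ to $(g_\eta\BV)^\perp$ along
$g_\eta\BV$ is $\pi(b\nat)$.

\smallskip
By Lemma 3.2 and induction on the weight, the $g_\eta$ generate $\BV$. So
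$\varphi$ is a surjective isometry onto a nondegenerate space, and its kernel is
the radical of ${}'\mathbf f$. By (1.2.1) for $\ul X$, the same holds for the
natural map ${}'\mathbf f\to{}_k\ul\BU^-$. We obtain an isomorphism
$\Phi:{}_k\ul\BU^-\isom\BV$, compatible with $r$, the forms and the bar
involutions.

\para{3.6.}
We show that $\Phi(F_\eta^{(a)})=g_\eta^{(a)}$; compare [MSZ2, Prop.~2.4]. If
$\d_\eta=1$, this follows from $([a]_{q_i}^!)^{|\eta|}=[a]^!_{q_\eta}$ in $\BA'$.
Let $\d_\eta=2$, so that $p=2$, and write $\Phi(F_\eta^{(a)})=u_ag_\eta^{(a)}$.
The scalar $u_a$ is bar-invariant. Comparing norms gives
$u_a\in1+q\iv\BF_2[[q\iv]]$. Assume inductively that $u_{a-1}=1$. The coefficient
of $g_\eta^{(a-1)}\otimes g_\eta$ in $r(g_\eta^{(a)})$ is $q_\eta^{a-1}u_a\iv$, and
it lies in $\BA'$. So $u_a\iv$ is a bar-invariant element of $1+q\iv\BF_2[q\iv]$,
and $u_a=1$. In particular $\Phi({}_{\BA'}\ul\BU^-)\subset\BV_q$.

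\para{3.7.}
We prove $\Phi(\ul\bB)\subset\pi(\bB^G)$ by induction on the weight. Let $\CL'$ be
the $\BF_p[[q\iv]]$-span of $\pi(\bB^G)$. Let $x\in\ul\bB$ have weight $-\nu\ne0$,
and choose $\eta$ with $x\in F_\eta\ul\BU^-$. Lemma 3.4 for $\ul X$ and
$S=\{\eta\}$ gives $x\equiv F_\eta^{(a)}y\nat$, with $a\ge1$ and
$y\in\ul\bB-F_\eta\ul\BU^-$. By induction $\Phi(y)=\pi(b_2)$ with $b_2\in\bB^G$,
and $b_2\notin N_\eta$ by (3.5.1). By (3.5.1), 3.6 and Lemma 3.4,
\[
\Phi(F_\eta^{(a)}y\nat)=\pi(\wt F_\eta^{(a)}b_2\nat)\equiv\pi(b)\mod q\iv\CL'
\]
for some $b\in\bB^G$. No sign appears, since either $\d_\eta=1$ or $p=2$.

As $x$ varies, the elements $F_\eta^{(a)}y\nat$ form a basis of the lattice
spanned by $\ul\bB$ in weight $-\nu$. So $\Phi$ maps this lattice into $\CL'$, and
$\Phi(x)\equiv\pi(b)\bmod q\iv\CL'$. Both sides are bar-invariant elements of
$\BV_q$, hence equal. Since $\Phi$ is an isomorphism over $k$, we get
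$\Phi(\ul\bB)=\pi(\bB^G)$. This proves Theorem 1.5 (i).

\section{The algebras $\BU$ and $\dot\BU$}

\para{4.1.}
By 1.1, the Hopf algebra $\CU=\Br({}_R\BU)$ is
$\BV\otimes k[Y^G]\otimes\BV^+$, where $\BV^+=\omega(\BV)$. Put
$\CU^{\ge0}=k[Y^G]\BV^+$ and $e_\eta=\pi(\wt E_\eta)$. For $\nu\in Q_+$ put
$\BU_{<\nu}=\sum_{\mu<\nu}\BU^-_{-\mu}\BU^0\BU^+$. By (3.1.1),
\begin{equation*}
\tag{4.1.1}
\pi\bigl(({}_R\BU\cap\BU_{<\a_\eta})^G\bigr)\subset\CU^{\ge0},
\end{equation*}
and also $\Delta(e_\eta)=e_\eta\otimes1+K_\eta\otimes e_\eta$,
$\Delta(g_\eta)=g_\eta\otimes K_\eta\iv+1\otimes g_\eta$. Clearly
$[e_\eta,g_{\eta'}]=0$ for $\eta\ne\eta'$. We claim that
\begin{equation*}
\tag{4.1.2}
[e_\eta,g_\eta]=(K_\eta-K_\eta\iv)/(q_\eta-q_\eta\iv).
\end{equation*}
The left side $z$ has weight $0$, so $z\in k[Y^G]$ by (4.1.1). The coproduct
formulas give $\Delta(z)=z\otimes K_\eta\iv+K_\eta\otimes z$. Hence
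$z=c(K_\eta-K_\eta\iv)$ with $c\in k$. The constant $c$ does not depend on the root
datum. So we may assume that there is $\rho\in P^G$ with
$\langle h_i,\rho\rangle=1$ for all $i$. In $L(\rho)$ we have
$\wt F_\eta v_\rho=v_{w_\eta\rho}$ and $\wt E_\eta v_{w_\eta\rho}=v_\rho$, while
$K_\eta v_\rho=q_\eta v_\rho$. This proves (4.1.2).

Thus $\Phi$ extends to a homomorphism of Hopf algebras ${}_k\ul\BU\to\CU$. It is
bijective by the triangular decomposition. The algebra ${}_\BA\dot\BU$ has the
basis $b1_\z b'^+$, permuted by $G$. So $\Phi$ induces an isomorphism
${}_{\BA'}\dot{\ul\BU}\isom\Br({}_\BA\dot\BU)$, sending $\ul b1_\z\ul b'^+$ to
$\pi(b1_\z b'^+)$. We identify ${}_k\ul\BU$ with $\CU$ from now on.

\para{4.2.}
Let $\la\in P^G$ be dominant. The module $\Br({}_RL(\la))$ is generated by the
highest weight vector $\pi(v_\la)$, which is killed by $F_\eta^{(a)}$ for
$a>\langle h_\eta,\la\rangle$. It is therefore a nonzero quotient of
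${}_k\ul L(\la)$. By (1.2.3) the contravariant form on ${}_k\ul L(\la)$ is
nondegenerate, so this module has no proper nonzero graded submodule. Hence
${}_k\ul L(\la)\simeq\Br({}_RL(\la))$, with $\ul bv_\la\mapsto\pi(bv_\la)$. This
matches the canonical bases. The same holds for ${}^\omega L(\la)$.

\para{4.3.}
By (1.2.1), the components of $\Theta$ have coefficients in $R$. The $\pi(b^*)$,
$b\in\bB^G$, form the basis dual to $\pi(\bB^G)$. Moreover $(-1)^{n_\eta}=-1$ in
$\BF_p$, and $q_i^{n_\eta}=q_\eta$. Hence $\pi(\Theta)$ is the reduction of
$\ul\Theta$. By 4.2, we get ${}_{\BA'}\ul M\simeq\Br({}_\BA M)$, compatibly with
$\psi$ and with pure tensors. The two canonical basis elements attached to a fixed
pure tensor now differ by a $\psi$-fixed element of
$q\iv\BF_p\otimes\CL(\ul M)$. This lattice has a $\psi$-fixed basis, so the
difference is $0$. This proves Theorem 1.5 (iii).

\para{4.4.}
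Let $b,b',\z$ be fixed by $G$. By (1.2.5) and 4.3, the element
$\pi(b\dia_\z b')-\ul b\dia_\z\ul b'$ kills $v_{-\la}\otimes v_\mu$ for all
dominant $\la,\mu\in P^G$ with $\mu-\la=\z$. For $\la\gg0$, any given finite set of
canonical basis elements of $\dot{\ul\BU}1_\z$ sends this vector to distinct basis
elements. So the difference vanishes, and Theorem 1.5 is proved.

\section{The proof of Theorem 2.3}

We first show that the root vectors fold correctly.

\begin{stmt}{Lemma 5.1}
For $\eta\in\ul I_\circ$ we have
$\pi(T_{w_\bu}(\wt E_\eta))=\ul T_{w_\bu}(E_\eta)$ in $\CU$.
\end{stmt}

\begin{proof}
Put $T'=\omega T_{w_\bu}\omega=T'_{w_\bu,1}$ [L, 37.2.4]. We compare
$x=\pi(T'(\wt F_\eta))$ with $\ul x=\ul T'(F_\eta)$. For $i$ white and $j$ black,
$T'(F_i)$ lies in the subalgebra $\operatorname{Ker}r_j=(\BU^-F_j)^\perp$
[L, 38.1.6]. The same is true for $\ul X$. So both $x$ and $\ul x$ are orthogonal
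to $N=\sum_{\xi\in\ul I_\bu}\BV F_\xi$.

In weight $-w_\bu\a_\eta$, the space $\BV/N$ is spanned by elements $yF_\eta$,
with $y$ a monomial in the black $F_\xi$. By the Serre relations,
$F_\xi^{1-\langle h_\xi,\a_\eta\rangle}F_\eta\in N$. By (1.2.3), this weight space
is thus a quotient of an extremal weight space of the module with highest weight
$-\a_\eta$ for $\ul I_\bu$. So $x$ and $\ul x$ lie on one line.

As in 4.1, we may assume that $\rho\in P^G$ exists. The operators $T'_{w,1}$ act on
$L(\rho)$, compatibly with their action on $\BU$, and
$T'_{w,1}v_\rho=v_{w\rho}$ [L, 5.2.2, 37.1.2]. The lengths of $w_\bu$ and $w_\eta$
add, so
\[
T'(\wt F_\eta)v_{w_\bu\rho}=T'(v_{w_\eta\rho})=v_{w_\bu w_\eta\rho}.
\]
The same computation applies to $\ul X$, and the extremal vectors correspond by
4.2. Thus $x$ and $\ul x$ send $v_{w_\bu\rho}$ to the same nonzero vector, and
$x=\ul x$.
\end{proof}

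\para{5.2.}
Write ${}_R\BU=\CP\oplus\CC$. Here $\CP$ is spanned by the basis elements
$bq^hb'^+$ with $h\in Y^\th$ and $b'\in\bB_\bu$, and $\CC$ is spanned by the
others. Let $\CP_0\subset\CP$ be the part with $b=1$. Since $R$ is local, we can
choose monomials $F_J$ which form a basis of ${}_R\BU^-$. For $u\in\CP_0$ we have
$B_Ju\in{}_R\BU\io$ and $B_Ju-F_Ju\in\BU_{<\weit J}$. By (2.1.2) and
unitriangularity, it follows that

\smallskip\noindent
(5.2.1) ${}_R\BU\io=\bigoplus_JB_J\CP_0$, and the projection ${}_R\BU\io\to\CP$
along $\CC$ is bijective. Also
${}_R\BU\io\cap\BU_{<\nu}=\bigoplus_{\weit J<\nu}B_J\CP_0$.

\smallskip\noindent
Let $\ell:\CP\to{}_R\BU\io$ be the inverse map. It commutes with $G$ and with right
multiplication by $q^h$ $(h\in Y^\th)$. For $x\in\BU^-_{-\nu}\CP_0\cap\CP$ we have
$\ell(x)-x\in\CC\cap\BU_{<\nu}$.

Thus ${}_R\BU\io$ has a basis permuted by $G$, and
${}_R\BU={}_R\BU\io\oplus\CC$ as $G$-modules. Hence $\CW=\Br({}_R\BU\io)$ is a
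subalgebra of $\CU$, and $\Delta(\CW)\subset\CW\otimes\CU$. Put
$\CW_0=\Br(\CP_0)$. It is generated by the black $E_\eta$ and the $q^h$ with
$h\in Y^\th\cap Y^G$. Looking at leading terms, we get
\begin{equation*}
\tag{5.2.2}
\CW\cap\CU^{\ge0}=\CW_0.
\end{equation*}
The leading terms of $\CW$ span $\Br(\CP)=\BV\CW_0$, and the $F_\eta$ generate
$\BV$. So $\CW$ is generated by $\CW_0$ and the elements
$b_\eta=\pi(\ell(\wt F_\eta))$, $\eta\in\ul I$. For black $\eta$ we have
$b_\eta=F_\eta$. It remains to prove that $b_\eta=\ul B_\eta$ for white $\eta$.

\begin{stmt}{Proposition 5.3}
For $\eta\in\ul I_\circ$ we have $b_\eta=F_\eta+yK_\eta\iv+sK_\eta\iv$, where
$y\in\BV^+$ has weight $\b_\eta$ and $s\in k$. If $\b_\eta\ne\a_\eta$, then $s=0$.
\end{stmt}

\begin{proof}
By (4.1.1), $x=b_\eta-F_\eta$ lies in $\CU^{\ge0}\cap\Br(\CC)$. Write
$x=\sum_hx_hq^h$ with $x_h\in\BV^+$. Consider
\[
D=\Delta(b_\eta)-b_\eta\otimes K_\eta\iv-1\otimes F_\eta
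=\Delta(x)-x\otimes K_\eta\iv .
\]
The first expression lies in $\CW\otimes\CU$, and the second in
$\CU^{\ge0}\otimes\CU$. By (5.2.2), $D\in\CW_0\otimes\CU$. If $q^h\ne K_\eta\iv$,
the component of $D$ in $\CU\otimes q^h$ is $x_hq^h\otimes q^h$. So
$x_hq^h\in\CW_0\cap\Br(\CC)=0$. Thus $x=\sum_\nu y_\nu K_\eta\iv$, with
$y_\nu\in\BV^+$ of weight $\nu$.

Give an element of weight $\mu$ the degree $(1+\th)\mu$. The generators of
$\BU\io$ are homogeneous, since $\b_i=-\th\a_i$, and $\b_i=\a_i$ if $\ka_i\ne0$. So
$\ell$ preserves degrees, and $y_\nu\ne0$ implies
\begin{equation*}
\tag{5.3.1}
\th(\nu+\a_\eta)=-(\nu+\a_\eta).
\end{equation*}
For $\nu=0$ this says $\b_\eta=\a_\eta$. For $\nu\ne0$, the component of $D$ in
$k[Y^G]\otimes\BV^+_\nu K_\eta\iv$ is $K_{\nu-\a_\eta}\otimes y_\nu K_\eta\iv$.
Hence $y_\nu\ne0$ also implies $\th(\nu-\a_\eta)=\nu-\a_\eta$. Subtracting this
from (5.3.1) gives $\nu=-\th\a_\eta=\b_\eta$.
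\end{proof}

\para{5.4.}
We compute $y$. The element $\wt F_\eta$ is a monomial $F_{i_1}\cdots F_{i_n}$,
$n=n_\eta$, divided by a power of $[2]_{q_i}$. Let $\wt B_\eta$ be the same
expression in the $B_i$. By (5.2.1),
\begin{equation*}
\tag{5.4.1}
\ell(\wt F_\eta)-\wt B_\eta\in\sum_{\weit J<\a_\eta}B_J\CP_0 .
\end{equation*}
Each $Z_i$ involves exactly one white simple root, whereas $\b_\eta$ involves $n$
of them. So the only contribution to the component of $\ell(\wt F_\eta)$ in
$\BU^0\BU^+_{\b_\eta}$ comes from choosing the term $\vs_iZ_iK_i\iv$ in every
factor of $\wt B_\eta$. We have
$K_i\iv Z_j=q^{-(\a_i,\b_j)}Z_jK_i\iv$, and $(\a_i,\b_j)=-(\a_i,\th\a_j)$ is
symmetric in $i,j$. So this component is
$\vs_i^nq^{-m}T_{w_\bu}(\wt E_{\tau\eta})K_\eta\iv$, where
\[
m=\sum_{a<b}(\a_{i_a},\b_{i_b})
=\tfrac12\bigl((\a_\eta,\b_\eta)-n(\a_i,\b_i)\bigr).
\]
By Lemma 5.1 and (2.2.1), $y=\vs_\eta\ul T_{w_\bu}(E_{\tau\eta})$.

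\para{5.5.}
We compute $s$, assuming $\b_\eta=\a_\eta$. Then $\tau\eta=\eta$, the orbit $\eta$
is orthogonal to $I_\bu$, and $Z_i=E_{\tau i}$ for $i\in\eta$. The scalar $s$ is
the coefficient of the basis element $K_\eta\iv$ in $\ell(\wt F_\eta)$, modulo $p$.

The right side of (5.4.1) does not contribute to it. Indeed, give $F_i$ and
$K_i\iv$ degree $1$, $K_i$ degree $-1$ and $E_i$ degree $0$. Reordering does not
raise the degree. So if $\weit J<\a_\eta$, every $K_\nu$ occurring in the
$\BU^0$-part of $B_J$ has $\nu$ supported on $\eta$ and $\Ht\nu>-n$. If
$K_\nu q^h=K_\eta\iv$ with $h\in Y^\th$, then $\nu+\a_\eta$ is $\th$-fixed and has
positive height. This is impossible, because $\th=-\tau$ on the span of $\eta$.

So we need the coefficient of $K_\eta\iv$ in $\wt B_\eta$. Split $\eta$ into
blocks, each being a $\tau$-stable component or a pair of components exchanged by
$\tau$. The blocks are isomorphic and mutually orthogonal, and the coefficient is
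the product of their contributions. Put $t=q_i$, $\g=t-t\iv$, $\vs=\vs_i$, and
take quantum integers in $t$. The $\BU^0$-part of $u\in\BU$ is read off from the
coefficient of $v$ in $uv$, where $v$ is the highest weight vector of a Verma
module. Let $K_iv=t^av$ and $K_jv=t^bv$. There are five kinds of blocks. By
(2.1.1), $\ka_i=0$ in all but the first.

\smallskip
(a) A single vertex $i=\tau i$. The contribution is $\ka_i$.

(b) Two orthogonal vertices $i$ and $j=\tau i$. The coefficient of $v$ in
$B_iB_jv$ is $\vs t^{-a}[b]$. The contribution is the coefficient of $t^{-a-b}$,
namely $-\vs/\g$.

(c) $\{i,j\}$ of type $A_2$, with $\tau$ trivial. Then
\[
B_j^2B_iv=F_j^2F_iv+\vs t^{1-b}[b+1]F_iv .
\]
So the coefficient of $v$ in $B_iB_j^2B_iv/[2]$ is
$\vs^2t^{3-a-b}[a][b+1]/[2]$. The contribution is the coefficient of
$t^{-2a-2b}$, namely $\vs^2t^2/(\g^2[2])$.

(d) $\{i,j\}$ of type $A_2$, with $\tau i=j$. Then
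\[
B_jB_iv=F_jF_iv+\vs t^{-b-1}[a]v,\qquad
B_j^2B_iv=F_j^2F_iv+\vs[2]t^{-b}[a]F_jv .
\]
So the coefficient of $v$ in $B_iB_j^2B_iv/[2]$ is $\vs^2t^{-a-b-1}[a][b]$. The
contribution is $\vs^2t\iv/\g^2$.

(e) Two components $\{i,j\}$, $\{i',j'\}$ of type $A_2$, exchanged by $\tau$. The
primed factor of $\wt B_\eta$ sends $v$ to $F'v$, where
$F'=F_{i'}F_{j'}^{(2)}F_{i'}$. To return to $v$, we must take the second term in
each unprimed $B$. So the coefficient of $v$ is $\vs^4t^{-2a-2b}$ times its
coefficient in $F'^+F'v$. Apply (4.1.2) to $A_2$ with its flip. It shows that the
contribution is $\vs^4/(t^4-t^{-4})=\vs^4/\g^4$ modulo $2$.

\smallskip
In these cases the number of blocks is $n$, $n/2$, $n/4$, $n/4$, $n/8$
respectively. In (b)--(e) we have $p=2$, so $[2]=\g$ in $k$, and $c_i$ is $\vs$,
$\vs t$, $\vs t^{-1/2}$, $\vs$ respectively. Comparing with (2.2.1) gives
$s=\ka_\eta$. Thus $b_\eta=\ul B_\eta$, and Theorem 2.3 is proved.

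\section{$\imath$Canonical bases}

\para{6.1.}
We assume (2.4.1) and prove Theorem 2.5. Transfer $r_i$ and ${}_ir$ to $\BU^+$ by
$\omega$. For $x\in\BU^+$ one has [L, 3.1.6]
\begin{equation*}
\tag{6.1.1}
xF_i-F_ix=\bigl(r_i(x)K_i-K_i\iv\,{}_ir(x)\bigr)/(q_i-q_i\iv).
\end{equation*}
Taking the coefficient of $K_i$ in $B_i\Upsilon=\Upsilon\ol B_i$ gives
\begin{equation*}
\tag{6.1.2}
r_i(\Upsilon)=-(q_i-q_i\iv)\Upsilon\,(\ol{\vs_iZ_i}+\ol\ka_i)\quad(i\in I_\circ),
\qquad r_j(\Upsilon)=0\quad(j\in I_\bu).
\end{equation*}
By induction on $\nu$, the element $\Upsilon_\nu$ has pairings in $R$ with all
monomials. By (1.2.1), $\Upsilon_\nu\in{}_R\BU^+$. The same recursion over $k$
proves the uniqueness in (i).

By (5.2.1), $\psi_\imath$ preserves ${}_R\BU\io$. It induces an involution of
$\CW$, and $\psi_\imath(u)\ul\Upsilon=\ul\Upsilon\ol u$ for $u\in\CW$. It fixes the
black $F_\eta$. Let $\eta$ be white. Since $\psi_\imath$ fixes $\wt B_\eta$, we see
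from (5.4.1), (4.1.1) and (5.2.2) that
$\psi_\imath(\ul B_\eta)=\ul B_\eta+z$ with $z\in\CW_0$. Then
\[
z\ul\Upsilon=\ul\Upsilon\,\ol{\ul B_\eta}-\ul B_\eta\ul\Upsilon .
\]
By (6.1.1) for $\ul X$, the only torus elements on the right are $K_\eta^{\pm1}$.
Those on the left are $\th$-fixed. Since $\th\a_\eta\ne\a_\eta$, both sides vanish.
This proves (i).

\para{6.2.}
By (i) and Theorem 1.5 (iii), the involution $\Upsilon\psi$ of ${}_\BA M$ induces
$\ul\Upsilon\psi$ on ${}_{\BA'}\ul M$. So $\pi(c\io)$ has the two properties in
(ii). Suppose that $x\in q\iv\BF_p\otimes\CL(\ul M)$ is fixed by
$\ul\Upsilon\psi$. Since $\ul\Upsilon-1$ raises weights, a nonzero component of $x$
of minimal weight would be fixed by $\psi$. This is impossible, as in 4.3. Hence
$x=0$, and (ii) follows.

\para{6.3.}
Let all $\ka_i=0$. We claim that
$R\otimes{}_\BA\dot\BU\io=\bigoplus_\z{}_R\BU\io1_\z$. The right side is generated
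over $R$ by the $1_\z$, the $B_i1_\z$ and the black $E_j1_\z$, all of which lie in
${}_\BA\dot\BU\io$. Conversely, let
$u=\sum a_{J,b}B_Jb^+1_\z$ $(b\in\bB_\bu)$ lie in ${}_\BA\dot\BU\io$, and take
$\la\in\z$. Suppose that some $a_{J,b}\notin R$, and choose one with $\weit J$
maximal. The coefficient of $F_Jb^+1_\la$ in $u1_\la$ lies in $a_{J,b}+R$. This
contradicts $u1_\la\in{}_\BA\dot\BU$, and the claim follows.

By 5.2, the elements $\ell(b'b^+)1_\z$ form a basis of
$\bigoplus_\z{}_R\BU\io1_\z$ permuted by $G$. The fixed $\pi(\ell(b'b^+))$ form a
basis of $\CW$ over $k[Y^\th\cap Y^G]$. So the Brauer quotient is
$\bigoplus_{\z\in P_\imath^G}\CW1_\z$. With Theorem 2.3 and (2.4.4), this gives
the first statement of (iii).

Suppose that $\z$ contains $\nu\in P^G$. There are arbitrarily large $G$-fixed
$\la,\mu$ with $w_\bu\la+\mu\in\z$, for instance $\la=\tau\xi$ and $\mu=\nu+\xi$
with $\xi\in P^G$ large. Apply $\pi$ to the equation in (2.4.4). By Theorem 1.5 and
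(ii), we obtain the same equation for the folded data. For $\la,\mu\gg0$, any given
finite set of the basis elements $\pi(b\dia\io_\z b')$ sends
$v_{w_\bu\la}\otimes v_\mu$ to distinct basis elements. So no nonzero element of
$\CW1_\z$ kills all these vectors, which gives the uniqueness. Theorem 2.5 is
proved.

\para{6.4.}
We prove Theorem 2.6. Let $p$ be odd. Then $\d_\eta=1$ and $n_\eta=|\eta|$ is odd.
If $\tau\eta=\eta$, then $\tau$ has a fixed point in $\eta$, so it fixes all of
$\eta$ by transitivity.

For any weight $\la$ we have $\langle2\rho_\bu^\vee,\la\rangle=\Ht(\la-w_\bu\la)$.
The same formula holds for $\ul X$, and every $\a_\eta$ has odd height in $Q$.
Therefore
\[
\langle2\ul\rho_\bu^\vee,\a_\eta\rangle\equiv\langle2\rho_\bu^\vee,\a_\eta\rangle
\equiv\langle2\rho_\bu^\vee,\a_i\rangle\mod2\qquad(i\in\eta\in\ul I_\circ).
\]
So $(\ul I_\bu,\tau)$ is a Satake diagram. By (2.2.1) we have $c_\eta=c_i^{n_\eta}$
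and $\ka_\eta=\ka_i^{n_\eta}$. Raising (2.4.1) to the power $n_\eta$ gives (2.4.1)
for the folded parameters.

Next we check (2.1.1). If $\tau\eta\ne\eta$, then $(\a_i,\b_j)\le0$ for all
$i,j\in\eta$. So $(\a_\eta,\b_\eta)=0$ forces $(\a_i,\b_i)=0$, and then
$\vs_\eta=\vs_{\tau\eta}$. If $\b_\xi=\a_\xi$, then $\b_j=\a_j$ for $j\in\xi$. So
if also $\ka_\eta\ne0$, the integer
$\langle h_\xi,\a_\eta\rangle=\sum_{i\in\eta}\langle h_j,\a_i\rangle$ is even.

We may now apply 5.2, 6.1 and 6.3 to $\ul\BU\io$ with the trivial group. They show
that its reduction is the algebra ${}_k\ul\BU\io$ of 2.2, and that its quasi
$K$-matrix can be reduced modulo $p$. By the uniqueness in Theorem 2.5 (i) and
(ii), this matrix reduces to $\ul\Upsilon$, and the $\imath$canonical basis of
$\ul M$ reduces to the $\pi(c\io)$.

Finally, consider the natural map $P^G/(1-\th)P^G\to P_\imath^G$. Its kernel and
cokernel are killed by $|G|$, as one sees by taking the sum over $G$. They are also
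killed by $2$. Indeed, if $\la\in(1-\th)P$ is fixed, then $2\la=(1-\th)\la$. If the
class of $\la$ is fixed, then $(1+\th)\la$ lies in $P^G$ and is congruent to
$2\la$. Since $p$ is odd, the map is bijective.

So for $\ka_i=0$ the modified algebra of Theorem 2.5 (iii) is
${}_k\dot{\ul\BU}\io$, and every $\z\in P_\imath^G$ meets $P^G$. By (2.4.4) for
$\ul\BU\io$ and the uniqueness in Theorem 2.5 (iii), the element
$\ul b\dia\io_\z\ul b'$ reduces to $\pi(b\dia\io_\z b')$. These elements are bases
of the two $\BA'$-forms. Theorem 2.6 is proved.

\begin{thebibliography}{MSZ3}

\bibitem[AV]{AV} A. Appel and B. Vlaar, Universal K-matrices for quantum Kac-Moody
algebras, Represent. Theory 26 (2022), 764--824.

\bibitem[BK]{BK} M. Balagovi\'c and S. Kolb, Universal K-matrix for quantum
symmetric pairs, J. reine angew. Math. 747 (2019), 299--353.

\bibitem[BW1]{BW1} H. Bao and W. Wang, Canonical bases in tensor products
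revisited, Amer. J. Math. 138 (2016), 1731--1738.

\bibitem[BW2]{BW2} H. Bao and W. Wang, Canonical bases arising from quantum
symmetric pairs, Invent. Math. 213 (2018), 1099--1177.

\bibitem[BW3]{BW3} H. Bao and W. Wang, Canonical bases arising from quantum
symmetric pairs of Kac-Moody type, Compos. Math. 157 (2021), 1507--1537.

\bibitem[BER]{BER} E. Bodish, B. Elias and D. E. V. Rose, Spin link homology,
arXiv:2407.00189.

\bibitem[Br]{Br} M. Brou\'e, On Scott modules and $p$-permutation modules: an
approach through the Brauer morphism, Proc. Amer. Math. Soc. 93 (1985), 401--408.

\bibitem[FRS]{FRS} J. Fuchs, U. Ray and C. Schweigert, Some automorphisms of
generalized Kac-Moody algebras, J. Algebra 191 (1997), 518--540.

\bibitem[FSS]{FSS} J. Fuchs, B. Schellekens and C. Schweigert, From Dynkin diagram
symmetries to fixed point structures, Comm. Math. Phys. 180 (1996), 39--97.

\bibitem[GL]{GL} I. Grojnowski and G. Lusztig, A comparison of bases of quantized
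enveloping algebras, Contemp. Math. 153 (1993), 11--19.

\bibitem[K1]{K1} M. Kashiwara, On crystal bases of the $q$-analogue of universal
enveloping algebras, Duke Math. J. 63 (1991), 465--516.

\bibitem[K2]{K2} M. Kashiwara, The crystal base and Littelmann's refined Demazure
character formula, Duke Math. J. 71 (1993), 839--858.

\bibitem[K3]{K3} M. Kashiwara, Similarity of crystal bases, Contemp. Math. 194
(1996), 177--186.

\bibitem[Ko1]{Ko1} S. Kolb, Quantum symmetric Kac-Moody pairs, Adv. Math. 267
(2014), 395--469.

\bibitem[Ko2]{Ko2} S. Kolb, The bar involution for quantum symmetric pairs --
hidden in plain sight, Contemp. Math. 780 (2022), 69--77.

\bibitem[Le]{Le} G. Letzter, Coideal subalgebras and quantum symmetric pairs, in:
New directions in Hopf algebras, MSRI Publ. 43, Cambridge Univ. Press, 2002.

\bibitem[Li]{Li} P. Littelmann, A Littlewood-Richardson rule for symmetrizable
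Kac-Moody algebras, Invent. Math. 116 (1994), 329--346.

\bibitem[L]{L} G. Lusztig, Introduction to quantum groups, Progress in Math. 110,
Birkh\"auser, 1993.

\bibitem[MSZ1]{MSZ1} Y. Ma, T. Shoji and Z. Zhou, Diagram automorphisms and
canonical bases for quantized enveloping algebras, arXiv:2108.06673.

\bibitem[MSZ2]{MSZ2} Y. Ma, T. Shoji and Z. Zhou, Diagram automorphisms and
canonical bases for quantum affine algebras, II, arXiv:2202.00844.

\bibitem[MSZ3]{MSZ3} Y. Ma, T. Shoji and Z. Zhou, Foldings of KLR algebras,
arXiv:2210.10279.

\bibitem[Mc]{Mc} P. J. McNamara, Folding KLR algebras, arXiv:1603.05768.

\bibitem[NS]{NS} S. Naito and D. Sagaki, Lakshmibai-Seshadri paths fixed by a
diagram automorphism, J. Algebra 245 (2001), 395--412.

\bibitem[RV]{RV} V. Regelskis and B. Vlaar, Quasitriangular coideal subalgebras of
$U_q(\mathfrak g)$ in terms of generalized Satake diagrams, Bull. Lond. Math. Soc.
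52 (2020), 693--715.

\bibitem[SZ1]{SZ1} T. Shoji and Z. Zhou, Diagram automorphisms and quantum groups,
arXiv:1810.04378.

\bibitem[SZ2]{SZ2} T. Shoji and Z. Zhou, Diagram automorphisms and canonical bases
for quantum affine algebras, J. Algebra 569 (2021), 67--110.

\end{thebibliography}

\end{document}
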